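\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\FPdim}{\mathrm{FPdim}}

\begin{document}

\title[A short proof of the Etingof--Gelaki theorem]{A short proof of the Etingof--Gelaki theorem on symmetric tensor categories with the Chevalley property}
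\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Symmetric tensor categories, Chevalley property, fiber functors, simple commutative algebras, finite supergroup schemes}

\begin{abstract}
Etingof and Gelaki showed that in characteristic $p>2$ a finite symmetric integral tensor category with the Chevalley property has a symmetric fiber functor to supervector spaces. We give a short elementary proof. Over a simple commutative algebra, the passage from the semisimple case to the general one reduces to splitting a module of length two. In the even case this is done by counting lengths of symmetric powers. In the odd case the module is itself the required algebra. An appendix proves the semisimple case directly, so that the existence of the fiber functor can be obtained without Ostrik's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>2$. A basic question about a finite symmetric tensor category over $k$ is whether it comes from a finite supergroup scheme. For this to happen the category must be \emph{integral}, i.e., its objects must have integer Frobenius--Perron dimensions. For fusion categories integrality is also sufficient, by work of Ostrik \cite{o} and Etingof, Ostrik and Venkatesh \cite{eov}. Etingof and Gelaki extended this to categories with the \emph{Chevalley property}, those in which tensor products of simple objects are semisimple. The purpose of this paper is to give a simpler proof of their result.

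\begin{theorem}[{\cite[Theorem 1.1]{eg}}]\label{main}
Let $\C$ be a finite symmetric integral tensor category over $k$ with the Chevalley property. Then there is a symmetric fiber functor $\C\to\sVec$. Consequently $\C\cong\Rep(\G,\epsilon)$ as symmetric tensor categories, where $\G$ is a finite supergroup scheme and $\epsilon\in k\G$ is a grouplike element with $\epsilon^2=1$ which acts on $\G$ by parity. The pair $(\G,\epsilon)$ is unique up to isomorphism.
\end{theorem}

The original proof presents $\C$ by a triangular quasi-Hopf algebra and removes the associator degree by degree, using a computation of third Hochschild cohomology. The proof of Coulembier and Etingof \cite{ce} extends quasi-fiber functors and uses the vanishing of extensions between permutation modules of symmetric groups, with a separate computation for $p=3$. It then appeals to the theory of locally semisimple categories \cite[Theorem C, Proposition 6.2.2]{co}. Etingof and Ostrik \cite[Corollary 9.4]{eo} obtain a functor to the Verlinde category $\Ver_p$ from their characterization of finite Frobenius exact categories. It is now known that every finite symmetric tensor category fibers over a higher Verlinde category \cite{cf,oa}. This lies much deeper, and the proof in \cite{oa} uses the results of \cite{eo}.

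We look for a commutative algebra $A$ in $\C\boxtimes\sVec$ such that $A\ot X$ is a free $A$-module for every $X$. If $A$ is kept simple, then its free modules form a copy of $\sVec$. It is then enough to split, one at a time, extensions
$$0\to A\to M\to L\to 0$$
in which $L$ is free of rank one. If $L$ is even, the symmetric algebra of $M$ has a single quadratic relation, and a count of lengths shows that it is large enough to provide a splitting. If $L$ is odd and the extension is not split, then $M$ is a commutative algebra, and the extension splits over $M$. The argument is the same for all $p>2$. It uses no quasi-Hopf algebras, Frobenius functors or representation theory of symmetric groups, and no cohomology beyond the additivity of $\Ext^1$.

\begin{remark}
\begin{enumerate}
\item Like \cite{eg} and \cite{ce}, our proof starts from the case of fusion categories (Theorem \ref{fusion}). A reader who accepts this published result needs only Sections 2 and 3. To make sure that no difficulty is left in the citation, we prove it in the appendix.
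\item The method of splitting objects by commutative algebras, and the algebra $SM/(t-1)$ used below, are due to Deligne \cite{d1,d2}. The method was carried over to characteristic $p$ by Coulembier \cite{co}, and \cite{co,ce} are the works closest to ours. Simple commutative algebras are used to construct tensor functors in \cite{ceo2} and \cite[Appendix B]{csz}. Inequality \eqref{gs} is that of Golod and Shafarevich. Our contribution is the reduction to length two and the direct treatment of that case in Proposition \ref{key}. The sources of the appendix are listed at its beginning.
\end{enumerate}
\end{remark}

An exact functor to $\sVec$ sends iterated extensions of $\one$ to even spaces. So we also recover the following result of \cite{eg}, for which Theorem \ref{fusion} is not needed.

\begin{corollary}
A finite symmetric tensor category over $k$ whose only simple object is $\one$ is equivalent to $\Rep(U)$ for a unique finite unipotent group scheme $U$.
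\end{corollary}

Section 2 fixes the terminology and records two easy lemmas on modules. Theorem \ref{main} is proved in Section 3. The appendix, Section 4, treats fusion categories.

\section{Preliminaries}

\subsection{Fiber functors}\label{fib}
We follow the conventions of \cite{egno}. A \emph{fiber functor} will mean a $k$-linear exact faithful symmetric monoidal functor to $\sVec$. The odd line in $\sVec$ is denoted by $\Pi$.

The second half of Theorem \ref{main} follows from the first by Tannakian reconstruction. Namely, a fiber functor $F$ on a finite symmetric tensor category $\C$ identifies $\C$ with $\Rep(\G,\epsilon)$, the category of representations on which $\epsilon$ acts by parity. Here $\G=\underline{\mathrm{Aut}}^{\ot}(F)$ and $\epsilon$ is the parity automorphism of $F$ \cite[Th\'eor\`eme 8.17]{d1}. The algebra $\mathcal{O}(\G)$ is a quotient of $F(P)^*\ot F(P)$ for a projective generator $P$, so $\G$ is finite. Any two fiber functors on $\C$ are isomorphic (\cite{d2}; see \cite[\S1.5]{co}), which gives the uniqueness of $(\G,\epsilon)$. Thus our task is to construct $F$.

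\begin{theorem}[{\cite[Theorem 8.1]{eov}, based on \cite{o}}]\label{fusion}
An integral symmetric fusion category over $k$ has a fiber functor.
\end{theorem}

\subsection{Algebras and modules}
Let $\C$ be a finite symmetric tensor category containing $\sVec$, with a projective generator $P$. By an \emph{algebra} we mean a nonzero commutative associative unital algebra in $\C$. It is \emph{simple} if it has no proper nonzero ideals. Since objects have finite length, every algebra has a simple quotient.

For an algebra $A$, the category $\C_A$ of $A$-modules in $\C$ is symmetric monoidal under the right exact product $\ot_A$. It is a finite abelian category, with projective generator $A\ot P$. We write $\ell(N)$ for the length of $N$ in $\C_A$.

A module is \emph{free} if it is isomorphic to $A\ot V$ with $V\in\sVec$. We call $A$ the \emph{even line} and $A\ot\Pi$ the \emph{odd line}. Tensoring with a line is an autoequivalence of $\C_A$. We say that $A$ \emph{splits} an object $X\in\C$ if $A\ot X$ is free. In that case so does every algebra $B$ which receives a homomorphism from $A$.

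\begin{lemma}\label{pure}
Let $0\to N'\to N\to N''\to 0$ be exact in $\C_A$, with $N''$ free. Then the sequence remains exact after applying $Q\ot_A-$, for any $Q\in\C_A$.
\end{lemma}

\begin{proof}
Tensor the sequence with $0\to Q'\to A\ot Q\to Q\to 0$. The functors $(A\ot Q)\ot_A-$ and $-\ot_AN''$ are exact, because the tensor product of $\C$ is. Now the snake lemma shows that $Q\ot_AN'\to Q\ot_AN$ is injective.
\end{proof}

\begin{lemma}\label{free}
Let $A$ be a simple algebra.
\begin{enumerate}
\item The two lines are nonisomorphic simple modules, and $V\mapsto A\ot V$ is a symmetric monoidal equivalence from $\sVec$ to the category of free modules.
\item If $A$ splits $P$, then $\C$ has a fiber functor.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The lines are simple because $A$ is. They are not isomorphic, since the symmetry of $L\ot_AL$ is $+1$ for the even line and $-1$ for the odd one. The rest is Schur's lemma.

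(2) By (1), free modules are semisimple and their quotients are free. Every $X\in\C$ is a quotient of some $P^m$, so $A\ot X$ is free. Thus $X\mapsto A\ot X$ is an exact faithful symmetric monoidal functor from $\C$ to the category of free modules, which is $\sVec$.
\end{proof}

\section{The proof of Theorem \ref{main}}

We may replace $\C$ by $\C\boxtimes\sVec$, and so assume that $\C\supset\sVec$. By the Chevalley property, the semisimple objects form a fusion subcategory $\C_0\subset\C$. It is integral, so it has a fiber functor by Theorem \ref{fusion}. In view of Lemma \ref{free}(2), it remains to prove the following.

\begin{theorem}\label{split}
Let $\C\supset\sVec$ be a finite symmetric tensor category with the Chevalley property, and suppose that $\C_0$ has a fiber functor. Then every object of $\C$ is split by a simple algebra.
\end{theorem}

\subsection{Splitting the simple objects}

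\begin{lemma}\label{start}
There is a simple algebra which splits all objects of $\C_0$.
\end{lemma}

\begin{proof}
Let $F:\C_0\to\sVec$ be a fiber functor and $I$ its right adjoint. Since $I$ is lax symmetric monoidal, $A:=I(k)$ is an algebra, namely the algebra of functions on the supergroup scheme of $\C_0$. The projection formula gives isomorphisms of $A$-modules $A\ot X\cong I(F(X))$ for $X\in\C_0$. Regard $V:=F(X)$ as an object of $\sVec\subset\C_0$. Then $F(V)\cong V$, so $A\ot X\cong I(V)\cong A\ot V$. Now pass to a simple quotient of $A$.
\end{proof}

\subsection{Splitting an extension of lines}

\begin{proposition}\label{key}
Let $A$ be a simple algebra, let $L$ be a line, and let
\begin{equation}\label{ext}
0\to A\xrightarrow{\ t\ }M\to L\to 0
\end{equation}
be exact in $\C_A$. Then there is a homomorphism from $A$ to a simple algebra $B$ such that \eqref{ext} splits after applying $B\ot_A-$.
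\end{proposition}

\begin{proof}
We may assume that \eqref{ext} is not split. It suffices to find an $A$-algebra $B$ and an $A$-linear map $M\to B$ which sends $t$ to the unit. Indeed, we may then replace $B$ by a simple quotient, and the induced map $B\ot_AM\to B$ is a retraction of $B\ot_At$.

In this proof, tensor products and symmetric powers are taken over $A$. Let $SM=\bigoplus_{n\ge0}S^nM$ be the symmetric algebra, where $S^nM$ denotes the coinvariants of $S_n$ in $M^{\ot n}$. Multiplication by $t$ is again denoted by $t$. Since $SM/(t)=SL$, we have exact sequences
\begin{equation}\label{seq}
S^{n}M\xrightarrow{\ t\ }S^{n+1}M\to S^{n+1}L\to0.
\end{equation}

By Lemma \ref{pure}, $\ell(N\ot M)=2\ell(N)$ for every module $N$. In particular $M\ot M$ has length $4$, and its filtration induced by \eqref{ext} has layers $A$, $L\oplus L$ and $L\ot L$. The symmetry $c$ of $M\ot M$ is the identity on the first layer and exchanges the two summands of the second. On the third it is $+1$ if $L$ is even and $-1$ if $L$ is odd. As $p\ne2$, the module $M\ot M$ is the direct sum of the eigenspaces of $c$. These are $S^2M$ and $\Lambda:=\mathrm{Im}(1-c)$. Hence
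\begin{equation}\label{square}
\Lambda\cong A\ \text{ if $L$ is even},\qquad \ell(S^2M)=2\ \text{ if $L$ is odd}.
\end{equation}

\smallskip
\emph{The odd case.} Here $S^2L=0$, so $t:M\to S^2M$ is an isomorphism by \eqref{seq} and \eqref{square}. Therefore
$$M\ot M\to S^2M\xrightarrow{\ t^{-1}\ }M$$
is a commutative multiplication with unit $t$. Its associator $M^{\ot3}\to M$ vanishes when $t$ is inserted in any of the three arguments, so it factors through $L^{\ot3}\cong L$. A nonzero map $L\to M$ cannot land in $A$, so it would split \eqref{ext}. Hence the associator is zero, and we take $B:=M$.

\smallskip
\emph{The even case.} Here $L=A$ and $SL=A[x]$. Put $\ell_n:=\ell(S^nM)$. The group $S_{n+1}$ is generated by $S_n$ and the transposition $(n,n+1)$, so for $n\ge1$ there is an exact sequence
$$S^{n-1}M\ot\Lambda\to S^nM\ot M\to S^{n+1}M\to0.$$
By \eqref{square}, it gives
\begin{equation}\label{gs}
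\ell_{n+1}\ge2\ell_n-\ell_{n-1}.
\end{equation}
Thus $\ell_{n+1}-\ell_n\ge\ell_1-\ell_0=1$. Comparing with \eqref{seq}, we see that $\ell_n=n+1$ and that all the maps $t:S^nM\to S^{n+1}M$ are injective.

This already shows that $SM/(t-1)\ne0$, but we need an algebra of finite length. We claim that for some $r\ge1$ the surjection $S^rM\to S^rL=A$ has a section $f$. Otherwise, for all $n\ge1$, every simple submodule of $S^nM$ lies in $tS^{n-1}M$. By induction, the socle of $S^nM$ is then $t^nA\cong A$. So all the modules $S^nM$ embed in the injective hull of $A$ in the finite category $\C_A$. This is impossible, since $\ell_n$ is unbounded.

Let $D=\bigoplus_nD_n$ be the graded algebra $SM/(f)$. For $n\ge r$ we have $\ell(D_n)\ge\ell_n-\ell_{n-r}>0$. Also $D/(t)=A[x]/(x^r)$, so $t:D_{n-1}\to D_n$ is surjective for $n\ge r$, and hence bijective for large $n$. Therefore
$$B:=D/(t-1)=\varinjlim\,\bigl(D_0\xrightarrow{\ t\ }D_1\xrightarrow{\ t\ }\cdots\bigr)$$
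is nonzero and has finite length. The natural map $M\to B$ sends $t$ to the unit.
\end{proof}

\subsection{The proof of Theorem \ref{split}}
By Lemma \ref{start}, it suffices to prove the following statement: if a simple algebra $A$ splits all simple objects, then for every $X\in\C$ there is a homomorphism from $A$ to a simple algebra which splits $X$. We use induction on the length of $X$. If $X$ is simple or zero, there is nothing to prove.

Otherwise, choose an exact sequence $0\to X'\to X\to X''\to0$ with $X',X''\ne0$. Applying the induction hypothesis twice, we may assume that $A\ot X'=\bigoplus_iL_i'$ and $A\ot X''=\bigoplus_jL_j''$ are sums of lines. The extension
$$E:\quad 0\to A\ot X'\to A\ot X\to A\ot X''\to0$$
then has finitely many components $E_{ij}\in\Ext^1_{\C_A}(L_j'',L_i')$, and it splits if they all do. By Lemma \ref{pure}, a change of base $B\ot_A-$ keeps $E$ and the $E_{ij}$ exact, so the components of $B\ot_AE$ are the $B\ot_AE_{ij}$.

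After tensoring with $L_i'$, the extension $E_{ij}$ has the form \eqref{ext}. So Proposition \ref{key} lets us split the components one after another, and a split component stays split under further base change. We arrive at a simple algebra $B$ with $B\ot X\cong(B\ot X')\oplus(B\ot X'')$, which is free. This proves Theorem \ref{split}, and with it Theorem \ref{main}. \qed

\begin{remark}
Formula \eqref{square} shows what goes wrong for $p=2$. Take the modules over $k[\partial]/(\partial^2)$, with $\partial$ primitive and $R$-matrix $1\ot1+\partial\ot\partial$ \cite[\S1.5]{v}. Let $M$ be the regular module, with basis $v$ and $t=\partial v$. Then $(1-c)(v\ot v)=t\ot t$, so $t^2=0$ in $SM$. Hence no algebra splits $M$.
\end{remark}

\section{Appendix: Integral symmetric fusion categories}

Here we prove Theorem \ref{fusion}, without using Section 3. The Frobenius functor, and the induction through its image, are Ostrik's \cite{o}. The use of trivial summands of tensor powers comes from \cite{co}. The strategy of reducing to objects on which the symmetric group acts trivially after applying Frobenius, which avoids lifting to characteristic zero, is that of \cite{ceo}. We only shorten that route in the case at hand. Lemma \ref{desc} is a known special case of the results of \cite{csz}, proved here by an argument of Nichols--Zoeller type. Lemma \ref{null} combines Deligne's growth argument \cite{d2} with that of the Artin--Tate lemma.

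Throughout, $\C\supset\sVec$ is an integral symmetric fusion category, and $d(X):=\FPdim(X)$. We use these standard facts \cite[\S\S3.3, 4.5, 6.2]{egno}.
\begin{enumerate}
\item[(a)] In any fusion category, $d(X)$ is an algebraic integer which bounds the absolute values of its conjugates. It is preserved by tensor functors.
\item[(b)] If $F:\C\to\D$ is a surjective tensor functor of fusion categories with right adjoint $I$, then $d(I(Y))=d(Y)\,\FPdim(\C)/\FPdim(\D)$.
\item[(c)] The object $R:=\bigoplus_{X\text{ simple}}X^{d(X)}$ satisfies $Y\ot R\cong R^{d(Y)}$.
\end{enumerate}

\subsection{Simple algebras}

\begin{lemma}\label{desc}
If $A$ is a simple algebra in $\C$, then $\C_A$ is an integral symmetric fusion category, and $\FPdim(\C_A)=\FPdim(\C)/d(A)$.
\end{lemma}

\begin{proof}
Since $\C$ is semisimple, the modules $A\ot X$ are projective. The module $A^*$ is injective, because $\Hom_A(-,A^*)=\Hom(-,\one)$. There is a nonzero module map $A\to A^*$. It is injective as $A$ is simple, hence bijective. So $A$ is an injective module.

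Let $N\ne0$ be a module and $N^*$ its dual in $\C$. Coevaluation gives a nonzero module map $A\to N\ot N^*$, which must be a split injection. Since $N^*$ is a summand of a multiple of $R$, the Krull--Schmidt theorem shows that $N\ot R$ has a nonzero projective summand.

Write $N\ot R=Q\oplus N'$, where $Q$ is projective and $N'$ has no nonzero projective summand. By (c),
$$(Q\ot R)\oplus(N'\ot R)\cong Q^{d(R)}\oplus(N')^{d(R)}.$$
The projective modules $Q\ot R$ and $Q^{d(R)}$ have the same dimension, so $N'\ot R$ has no nonzero projective summand. By the previous paragraph $N'=0$. Thus $N\ot R$ is projective, and so is its summand $N$.

Hence $\C_A$ is semisimple. Each module is a summand of some $A\ot X$, so it is dualizable, and $\C_A$ is a symmetric fusion category. Applying (b) to $A\ot-$ gives the formula for $\FPdim(\C_A)$, and shows that $N$ has dimension $d(N)/d(A)$ in $\C_A$. This number is rational, so it is an integer by (a).
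\end{proof}

\begin{lemma}\label{null}
Let $B\ne0$ be a commutative algebra in $\mathrm{Ind}(\C)$ generated by a subobject $Y\in\C$. Then $B$ has a simple quotient which lies in $\C$.
\end{lemma}

\begin{proof}
By Zorn's lemma we may assume that $B$ is simple. Then $K:=\Hom(\one,B)=\End_B(B)$ is a field. Let $P$ be the sum of the simple objects of $\C$, and consider the $K$-vector space $V:=\Hom(P,B)$.

Suppose that $v_1,\dots,v_r\in V$ are independent over $K$. They define a module map $B\ot P\to B^r$. It is surjective, since a proper submodule of $B^r$ is killed by a nonzero $K$-linear combination of the projections. Taking $r$-th tensor powers over $B$, we get an $S_r$-equivariant surjection $B\ot P^{\ot r}\to B\ot(k^r)^{\ot r}$. So $kS_r$ acts faithfully on $P^{\ot r}$, and
$$r!\le\dim_k\End(P^{\ot r})\le d(P)^{2r}.$$
Hence $\dim_KV<\infty$.

Let $m$ be the multiplication of $B$. The map $U\mapsto\Hom(P,U)$ identifies subobjects of $B$ with $k$-subspaces of $V$ stable under $v\mapsto v\circ e$ for $e\in\End(P)$. Such a $U$ is closed under $m$ if its subspace is stable under $(v,w)\mapsto m\circ(v\ot w)\circ\tau$ for $\tau\in\Hom(P,P\ot P)$. These operations are $K$-linear in each argument, and it suffices to let $e$ and $\tau$ run over finite bases.

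We may assume that $Y$ contains the unit. Fix a $K$-basis of $V$. Let $K_0\subset K$ be the $k$-algebra generated by the structure constants of these finitely many operations and by the coordinates of a $k$-basis of $\Hom(P,Y)$. The $K_0$-span of the basis of $V$ corresponds to a subalgebra containing $Y$, so it is all of $V$. Thus $K=K_0$ is a finitely generated $k$-algebra, and $K=k$ by Hilbert's Nullstellensatz. So $\dim_kV<\infty$, i.e., $B\in\C$.
\end{proof}

\subsection{Invariants in tensor powers}
Say that $Z\in\C$ has property $(T_n)$ if the canonical map $(Z^{\ot n})^{S_n}\to S^nZ$ is nonzero. Equivalently, there are $S_n$-invariant morphisms $a:U\to Z^{\ot n}$ and $b:Z^{\ot n}\to U'$ with $ba\ne0$.

\begin{lemma}\label{transfer}
Let $Z'$ be an $S_p$-equivariant direct summand of $Z^{\ot p}$ on which $S_p$ acts trivially. If $Z'$ has $(T_n)$, then $Z$ has $(T_{pn})$.
\end{lemma}

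\begin{proof}
Let $G:=S_{pn}$ and $H:=S_p\wr S_n\subset G$. The hypothesis gives $H$-invariant morphisms $a:U\to Z^{\ot pn}$ and $b:Z^{\ot pn}\to U'$ with $ba\ne0$. The morphisms $\tilde a:=\sum_{gH}ga$ and $\tilde b:=\sum_{Hg}bg$ are $G$-invariant, and
$$\tilde b\tilde a=[G:H]\sum_{gH\in G/H}bga.$$
The summand is constant on the orbits of the $p$-group $(\mathbb{Z}/p)^n\subset H$.

Now $G/H$ is the set of partitions of $pn$ points into blocks of size $p$. A $p$-cycle which preserves such a partition moves too few points to move a block, so its support is a block. Hence $(\mathbb{Z}/p)^n$ has exactly one fixed point in $G/H$, the coset $H$. The other orbits have size divisible by $p$. So $[G:H]=1$ in $k$, and $\tilde b\tilde a=ba\ne0$.
\end{proof}

\begin{lemma}\label{embed}
If a simple object $Z$ has $(T_n)$ for infinitely many $n$, then $Z$ embeds in a simple algebra in $\C$.
\end{lemma}

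\begin{proof}
Let $\delta:\one\to Z\ot Z^*\subset S(Z\oplus Z^*)$ be the coevaluation. Its power $\delta^n:\one\to S^nZ\ot S^n(Z^*)$ corresponds by duality to the canonical map $(Z^{\ot n})^{S_n}\to S^nZ$. So $\delta$ is not nilpotent, and $1-\delta$ is not invertible in the graded ring $\Hom(\one,S(Z\oplus Z^*))$. Since $\one$ is projective, it follows that $S(Z\oplus Z^*)/(1-\delta)\ne0$. By Lemma \ref{null}, this algebra has a simple quotient $A\in\C$. The map $Z\to A$ is nonzero, because $\delta$ is sent to $1$.
\end{proof}

\subsection{The Frobenius functor}
We recall the construction of \cite[\S3]{o}. The category $\Ver_p$ is the semisimplification of $\Rep(\mathbb{Z}/p)$. The quotient functor $W\mapsto\overline{W}$ is symmetric monoidal and kills the free modules. It sends the Jordan block of size $i<p$ to a simple object $L_i$, with $d(L_i)=\sin(\pi i/p)/\sin(\pi/p)$. The objects $L_1$ and $L_{p-1}$ span $\sVec$.

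For $X\in\C$, write $X^{\ot p}=\bigoplus_YY\ot W_Y(X)$, where $Y$ runs over the simple objects and the $W_Y(X)$ are $S_p$-modules. Restricting them to $\mathbb{Z}/p\subset S_p$, put
$$\Fr(X):=\bigoplus_YY\boxtimes\overline{W_Y(X)}\in\C\boxtimes\Ver_p.$$
This functor is symmetric monoidal. It is additive because $\mathbb{Z}/p$ freely permutes the mixed terms of $(f+g)^{\ot p}$. It is semilinear with respect to $\lambda\mapsto\lambda^p$. As $k$ is perfect, it becomes a tensor functor after twisting the $k$-structure on the target, so (a) and (b) apply.

\begin{lemma}\label{type}
The functor $\Fr$ takes values in $\C\boxtimes\sVec$.
\end{lemma}

\begin{proof}
By (a), $d(X)=\sum_im_i\,d(L_i)$, where the integer $m_i\ge0$ is positive if $L_i$ occurs in $\Fr(X)$. A Galois automorphism fixes the left side and does not increase the absolute value of any $d(L_i)$. So it fixes each $d(L_i)$ with $m_i>0$, and these numbers are rational. But $d(L_i)^2=|1-\zeta^i|^2/|1-\zeta|^2$, where $\zeta=e^{2\pi\sqrt{-1}/p}$, has norm $1$. Hence $d(L_i)=1$, i.e., $i=1$ or $i=p-1$.
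\end{proof}

\subsection{The proof of Theorem \ref{fusion}}
It suffices to treat categories containing $\sVec$. Suppose that $\C$ is a counterexample of this kind with $\FPdim(\C)$ minimal. By Lemma \ref{desc}, its only simple algebra is $\one$. So Lemma \ref{embed} gives:
\begin{equation}\label{star}
\text{a simple object with $(T_n)$ for infinitely many $n$ is isomorphic to $\one$.}
\end{equation}

By Lemma \ref{type}, we can compose $\Fr$ with the tensor product $\C\boxtimes\sVec\to\C$. We get a semilinear symmetric tensor functor $F:\C\to\C$ with $F(\Pi)\cong\Pi$. If $F$ were not surjective, its image would have a fiber functor by minimality. Composing, and twisting $\sVec$ by $\lambda\mapsto\lambda^{1/p}$, we would get a fiber functor on $\C$. So $F$ is surjective. Let $I$ be its right adjoint. If $X$ is simple and $Y\subset F(X)$ is simple, then $X\subset I(Y)$, so (b) gives $d(F(X))=d(X)\le d(Y)$. Hence $F$ takes simple objects to simple objects.

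Thus $\Fr(X)$ is simple for every simple $X$. This means that all the modules $W_Y(X)$ are free over $\mathbb{Z}/p$ except one, say $W$, and that $\overline{W}$ is $L_1$ or $L_{p-1}$. Since $p\nmid\dim W$, we have $W\ot W^*=k\oplus W'$ as $S_p$-modules. Since $\overline{W}$ is invertible, $W'$ is free over $\mathbb{Z}/p$. Therefore every multiplicity space of $(X\ot X^*)^{\ot p}=X^{\ot p}\ot(X^{\ot p})^*$ is the sum of a trivial $S_p$-module and an $S_p$-module which is free over $\mathbb{Z}/p$.

Let $\Sigma$ be the set of simple summands of the objects $X\ot X^*$ with $X$ simple, and let $Z\in\Sigma$. By the Krull--Schmidt theorem, the multiplicity spaces of $Z^{\ot p}$ are also sums of this kind. So $F(Z)$ is an equivariant summand of $Z^{\ot p}$ with trivial $S_p$-action. Moreover $F(Z)\in\Sigma$, since it is a simple summand of $F(X)\ot F(X)^*$. By Lemma \ref{transfer} and induction on $j$, every $Z\in\Sigma$ has $(T_{p^j})$ for all $j\ge0$. Hence $\Sigma=\{\one\}$ by \eqref{star}.

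As $\Hom(\one,X\ot X^*)=k$, it follows that every simple $X$ is invertible. The symmetry of $X\ot X$ is then $\pm1$. So for $Z=X$ or $Z=X\ot\Pi$, the group $S_n$ acts trivially on $Z^{\ot n}$ for all $n$, and $Z\cong\one$ by \eqref{star}. Thus $\C=\sVec$, which has a fiber functor. This contradiction completes the proof. \qed

\end{document}
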